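# The optimal constant in the Indrei–Nurbekyan polygonal stability inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indrei and Nurbekyan proved that the isoperimetric deficit of an $n$-gon controls the variance of its sides, the variance of its radii and its failure to be convex. We show that for all sufficiently large $n$ the best constant in their inequality is exactly
$$\frac{1+4\sin^2(2\pi/n)}{16n^2\sin^4(\pi/n)}.$$
For every $n\ge3$ the best constant lies between $n^2/(16\pi^4)$ and $n^2/(16\pi^4)+1$. The main tool is a sharp inequality for probability densities on the circle.

## 1. Introduction

An $n$-gon is a cyclic sequence $P=(z_j)_{j\in\mathbb Z/n}$ in $\mathbb C$ with side lengths $l_j=|z_{j+1}-z_j|>0$. Self-crossings are allowed. Its perimeter is $L=\sum l_j$, and its area is the algebraic area $F=\frac12\sum\operatorname{Im}(\bar z_jz_{j+1})$. Simple polygons are oriented counterclockwise, so for them $F$ is the usual area.

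We write $\mathbb E$ for the average over $j$, and $\|f\|^2=\mathbb E|f_j|^2$. Put
$$\alpha=\frac\pi n,\qquad c_n=4n\tan\alpha\ \ (\ge4\pi),\qquad \delta(P)=L^2-c_nF,\qquad A_n=\frac{n^2}{16\pi^4}.$$
Let $\sigma_s^2$ be the variance of the $l_j$, and $\sigma_r^2$ the variance of the radii $r_j=|z_j-\mathbb Ez|$. Let $\tau(P)=F(P_c)-F(P)$, where $P_c$ is a convex polygon obtained from $P$ by Erdős–Nagy flips. We use only that $P_c$ has the same side lengths as $P$.

### Known results

Indrei and Nurbekyan [IN, Theorem 1.1] proved that
$$\tau+\sigma_s^2+\sigma_r^2\le C(n)\,\delta \tag{1}$$
with a non-explicit constant. Let $C_n^*$ be the least admissible one. Indrei [I] later added the variance of the central angles for convex polygons. The proof of (1) uses the inequality of Fisher, Ruoff and Shilleto ([FRS, p. 35]; see [IN, (3.2)]):
$$8n^2\sin^2\alpha\;\sigma_r^2\le\delta+n^2\sigma_s^2 . \tag{2}$$

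The best previous bounds are due to Bogosel [B]. For simple polygons he proved the optimal side estimate $\sigma_s^2\le\delta/(n^2\gamma_n)$, where $\gamma_n=n-1-n\tan\frac\pi n\cot\frac\pi{n-1}$. Combining it with (2), he obtained (1) for simple polygons with the constant
$$\frac1{c_n}+\frac1{n^2\gamma_n}+\frac{1+\gamma_n^{-1}}{8n^2\sin^2\alpha}\sim 3A_n . \tag{3}$$
He also showed that $C_n^*$ is at least a positive multiple of $n^2$ [B, §5.3]. Thus the order of growth of $C_n^*$ was known, but its leading coefficient was not.

### New results

Let $P^\circ$ be the convex cyclic polygon with the same side lengths as $P$, in the same order. It exists and is unique when $\max l_j<L/2$ [KSS, Theorem 1.1]. Put
$$D(P)=F(P^\circ)-F(P).$$
Since $P^\circ$ maximizes area for these side lengths, $D\ge0$ and $\tau\le D$. Unlike $\tau$, the quantity $D$ is also positive on convex non-cyclic polygons.

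If $\max l_j=L/2$, then $P$ is collinear and we set $D=0$. In that case $\delta=L^2$ and $\sigma_s^2,\sigma_r^2\le L^2/16$, so the results below are trivial. We ignore this case from now on.

**Theorem 1.** *There is an absolute constant $n_0$ such that for all $n\ge n_0$, all $\lambda\in[0,1]$ and all $n$-gons,*
$$\frac{n^2}{125}\,D+\lambda\sigma_s^2+\sigma_r^2\le C_n(\lambda)\,\delta,\qquad C_n(\lambda):=\frac{1+4\lambda\sin^2(2\pi/n)}{16n^2\sin^4(\pi/n)}. \tag{4}$$
*Equality holds only for convex regular $n$-gons. The constant $C_n(\lambda)$ cannot be lowered, even for convex polygons and with the term in $D$ deleted. In particular, for $n\ge n_0$,*
$$C_n^*=\frac{1+4\sin^2(2\pi/n)}{16n^2\sin^4(\pi/n)}.$$

The same number is therefore optimal in the versions of (1) for simple and for convex polygons [IN, Corollaries 1.2 and 1.3]. The case $\lambda=0$ gives the optimal radial inequality $16n^2\sin^4(\pi/n)\,\sigma_r^2\le\delta$.

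**Theorem 2.** *For every $n\ge3$ and every $n$-gon,*
$$D+\sigma_s^2+\sigma_r^2\le\Big(\frac{n^2}{16\pi^4}+1\Big)\delta .$$
*Moreover $A_n<C_n(1)\le C_n^*\le A_n+1$.*

The proof of Theorem 1 uses no compactness, so $n_0$ is effective, but we have not computed it. Some restriction on $n$ is necessary: triangles with sides tending to $(1,1,0)$ give $C_3^*\ge1/18>4/81=C_3(1)$. For small $n$, the bound (3) remains smaller than $A_n+1$.

Both theorems rest on the following inequality. Write $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\,d\phi$. For a probability measure $\nu$ on the circle, let $m(\nu)=\int e^{i\phi}d\nu$, and let $V(\nu)$ be the variance of $|e^{i\phi}-m(\nu)|$ under $\nu$.

**Theorem 3.** *If $d\nu=\rho\,d\phi/2\pi$ is a probability measure with $\rho>0$, then*
$$12V(\nu)+\tfrac12|m(\nu)|^4\le\langle\rho^{-2}\rangle-1 .$$
*The constant $12$ is optimal.*

Section 2 proves Theorem 3 in a dual form that also applies to discrete measures. Section 3 reduces the polygonal problem to cyclic polygons. For these, $\rho$ represents the density of the vertices, and Sections 4 and 5 deduce Theorem 2. The quartic term in Theorem 3 forces any counterexample to (4) to be nearly regular. Section 6 excludes such polygons by a fourth-order expansion that is uniform in $n$.

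### The lower bound

Let $n\ge3$, $\omega=e^{2i\alpha}$ and $z_j=\omega^j+\epsilon\omega^{2j}$. For small $\epsilon>0$ this polygon is convex, with $\mathbb Ez=0$ and
$$r_j=|1+\epsilon\omega^j|,\qquad l_j=2\sin\alpha\,\big|1+2\epsilon\cos\alpha\,e^{i\alpha}\omega^{j}\big|,\qquad F=\tfrac n2(\sin2\alpha+\epsilon^2\sin4\alpha).$$
Up to errors $O(\epsilon^3)$ we get $L=2n\sin\alpha\,(1+\epsilon^2\cos^2\alpha)$ and
$$\delta=8n^2\epsilon^2\sin^4\alpha,\qquad\sigma_r^2=\tfrac12\epsilon^2,\qquad\sigma_s^2=2\epsilon^2\sin^22\alpha .$$
Hence $(\lambda\sigma_s^2+\sigma_r^2)/\delta\to C_n(\lambda)>A_n$ as $\epsilon\to0$. This proves the optimality in Theorem 1 and the lower bound in Theorem 2.

## 2. Measures on the circle

Rotate $\nu$ so that $m=m(\nu)\ge0$. Put $x=m^2$, $r(\phi)=|1-me^{i\phi}|$ and $\nu_k=\int\cos k\phi\,d\nu$. Since $\int r^2d\nu=1-x$ and $r\ge1-m\cos\phi$,
$$V(\nu)\le x(1-x)\le\min\{x,\tfrac14\}. \tag{5}$$

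**Proposition 4.** *Suppose $0<m<1$. There is a positive function $W=W_0-2\sum_{k\ge1}p_k\cos k\phi$, with all $p_k\ge0$, such that*
$$1+12V(\nu)+\tfrac12x^2\le3\langle W^{2/3}\rangle-2\int W\,d\nu, \tag{6}$$
$$p_1\le3m(1+3x)^2,\qquad\sum_{k\ge2}k^2p_k\le x\Big(\frac6{1-m}+1\Big). \tag{7}$$

**Proof.** *Step 1: the coefficients $p_k$ for $k\ge2$.* Write
$$r(\phi)=d_0-2\sum_{k\ge1}d_k\cos k\phi .$$
On $|z|=1$ we have $r=\sqrt{1-mz}\,\sqrt{1-m/z}$. Collapsing the contour onto the cut $[0,m]$ gives
$$d_k=\frac1\pi\int_0^mt^{k-1}\sqrt{(1-mt)(m/t-1)}\,dt\qquad(k\ge1).$$
So $0<d_{k+1}\le md_k$ for $k\ge1$.

Write $\sqrt{1-z}=1-\sum_{j\ge1}b_jz^j$, where $b_j>0$, $b_1=\frac12$ and $b_2=\frac18$. Multiplying the two series gives
$$d_0=1+\sum_{j\ge1}b_j^2x^j,\qquad 2d_1=m-2m\sum_{j\ge1}b_jb_{j+1}x^j .$$
At $m=1$ we have $r=2|\sin(\phi/2)|$, so $d_0=4/\pi$ and $d_1=4/(3\pi)$. In particular, $2d_1\ge m-(1-\frac8{3\pi})m^3\ge m-x/6$ for all $m$.

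Put $c=d_0-2md_1$. Using $r(0)=1-m$, we find
$$c=1-\tfrac34x+\tfrac9{64}x^2+\cdots,\qquad 2\sum_{k\ge2}d_k=d_0-2d_1-1+m=\tfrac14m^2+\tfrac18m^3+\cdots .$$
All omitted coefficients are nonnegative, and both series equal $4/(3\pi)<0.425$ at $m=1$. Therefore
$$(1-\tfrac38x)^2\le c\le1-\tfrac34x+\tfrac7{40}x^2\le1,\qquad 2\sum_{k\ge2}d_k\le\tfrac x4\big(1+\tfrac m2+\tfrac x5\big). \tag{8}$$

Define $p_k=12c\,d_k$ for $k\ge2$. By expanding, and then using $m^3\ge\frac34m-\frac14$,
$$\big(1+\tfrac m2+\tfrac x5\big)\big(1-\tfrac34x+\tfrac7{40}x^2\big)\le1+0.5m-0.55m^2-0.2m^3\le1.05+0.35m-0.55m^2<\tfrac{10}9 .$$
Hence
$$\sum_{k\ge2}p_k\le p:=\tfrac53x. \tag{9}$$
Also $2\sum_{k\ge1}k^2d_k=r''(0)=m/(1-m)$. Together with the lower bound for $d_1$, this gives the second inequality in (7).

Since $\int r\,d\nu=c-2\sum_{k\ge2}d_k\nu_k$, the lower bound for $c$ in (8) gives
$$\begin{aligned}12V(\nu)\le12\int(r-c)^2d\nu&=12(1-x-c^2)+4\sum_{k\ge2}p_k\nu_k\\&\le6x-10x^2+3x^3+4\sum_{k\ge2}p_k\nu_k .\end{aligned} \tag{10}$$

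*Step 2: the coefficients $W_0$ and $p_1$.* Put
$$v=\min\{8x,2\},\qquad\kappa=1+(1+v)x,\qquad a=\frac{3m}\kappa,\qquad b=\frac p{\kappa^3}.$$
We claim that $\kappa\ge3m+0.16$ and $\kappa\ge\frac{10}3m$. For $m\ge\frac12$ this is clear from $\kappa=1+3m^2$. For $m\le\frac12$, with $d=m-0.4$,
$$\kappa=1+m^2+8m^4\ge1.3648+2.848d+4d^2,$$
and both claims follow by minimizing a quadratic in $d$.

Thus $p/\kappa^2\le0.15<\kappa-3m$, which gives $a+b<1$ and $b\le0.15$. Define $W_0$ and $p_1$ by
$$W_*:=\kappa^3|1-ae^{i\phi}-be^{2i\phi}|^2=W_0-2p_1\cos\phi-2p\cos2\phi .$$
Explicitly, $W_0=\kappa^3(1+a^2+b^2)$ and $p_1=3m\kappa^2(1-b)$. The first inequality in (7) follows, and $p_1\ge p\ge p_2\ge p_3\ge\cdots$. By (9), $W\ge W_*(0)>0$.

*Step 3: $\langle W^{2/3}\rangle\ge\langle W_*^{2/3}\rangle$.* Consider summable sequences on $\mathbb Z$ that are nonnegative, even and nonincreasing in $|k|$. This class is closed under convolution, a discrete form of a lemma of Wintner. Indeed, each such sequence is a nonnegative combination of indicators of symmetric intervals, and the claim is clear for two indicators.

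The Fourier coefficients of $\Pi=p_1+2\sum_{k\ge1}p_k\cos k\phi$ belong to this class, and their sum is less than $W_0+p_1$. The binomial series for $W^{-1/3}=(W_0+p_1-\Pi)^{-1/3}$ in powers of $\Pi$ has positive coefficients. Hence the numbers $f_k=\langle W^{-1/3}\cos k\phi\rangle$, $k\ge0$, are nonnegative and nonincreasing. By concavity and (9),
$$\langle W_*^{2/3}\rangle-\langle W^{2/3}\rangle\le\tfrac23\langle W^{-1/3}(W_*-W)\rangle=\tfrac43\Big(\sum_{k\ge2}p_kf_k-pf_2\Big)\le0 .$$

*Step 4: conclusion.* The polynomial $1-az-bz^2$ has no zero in the closed unit disc. Parseval's identity for its power $2/3$ gives
$$\langle W_*^{2/3}\rangle\ge\kappa^2\Big(1+\tfrac49a^2+\big(\tfrac23b+\tfrac19a^2\big)^2\Big).$$
Substituting the values of $a,b,W_0,p_1$, we obtain
$$G:=3\langle W^{2/3}\rangle-2W_0+4p_1m\ge3\kappa^2-2\kappa^3+x(12-18\kappa+12\kappa^2)+x^2B(1/\kappa),$$
where $B(q)=\frac{100}{27}q^4+\frac{10}9q^3+3q^2-20q$. For $q\ge0$, expansion at $q=1$ gives
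$$B(q)\ge-\tfrac{329}{27}+\tfrac{112}{27}(q-1)+16(q-1)^2\ge-\tfrac{25}2 .$$
Now insert $\kappa=1+(1+v)x$, and use $x\ge v/8$ and $0\le v\le2$:
$$\begin{aligned}G-\big(1+6x-\tfrac{19}2x^2+6x^3\big)&\ge x^2\big[-3v^2+x(4+18v+6v^2-2v^3)\big]\\&\ge\tfrac14x^2v\,\big(1+(1-v)^3\big)\ge0 .\end{aligned}$$
The right side of (6) equals $G+4\sum_{k\ge2}p_k\nu_k$. So (6) follows from (10). ∎

**Proof of Theorem 3.** If $m=0$, then $V=0$ and Jensen's inequality applies. Otherwise, the arithmetic–geometric mean inequality gives
$$3\langle W^{2/3}\rangle\le\langle\rho^{-2}\rangle+2\langle\rho W\rangle, \tag{11}$$
and we apply (6). For optimality take $\rho=1+2\epsilon\cos\phi$. Then $\langle\rho^{-2}\rangle-1\sim6\epsilon^2$ and $V\sim\epsilon^2/2$. ∎

## 3. Reduction to cyclic polygons

By scaling, assume that $P^\circ$ has vertices $\zeta_j=e^{i\phi_j}$, where
$$\phi_{j+1}-\phi_j=2\theta_j>0,\qquad\sum\theta_j=\pi,\qquad l_j=2\sin\theta_j .$$
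Clearly
$$\delta(P)=\delta(P^\circ)+c_nD,\qquad\sigma_s(P)=\sigma_s(P^\circ). \tag{12}$$
Centering and taking moduli are contractions for $\|\cdot\|$. So any two vertex sequences satisfy
$$|\sigma_r(z)-\sigma_r(z')|\le\|z-z'\|. \tag{13}$$

The next lemma combines Steiner's classical device of attaching circular arcs to the sides with Hurwitz's Fourier proof of the isoperimetric inequality.

**Lemma 5.** *We have $\sigma_r(P)\le\sigma_r(P^\circ)+\sqrt{2D/\pi}$. After a rigid motion of $P$, the differences $h_j=z_j-\zeta_j$ satisfy*
$$\mathbb Eh=0,\qquad\sum_j\frac{|h_{j+1}-h_j|^2}{2\theta_j}\le8D .$$

**Proof.** Let $T_j$ be the orientation-preserving isometry taking $\zeta_j,\zeta_{j+1}$ to $z_j,z_{j+1}$. Put $\Gamma(\phi)=T_j(e^{i\phi})$ on $[\phi_j,\phi_{j+1}]$. This is a closed unit-speed curve. Its algebraic area is $F(P)$ plus the areas of the circular caps, which is $\pi-D$. Its Fourier coefficients therefore satisfy
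$$\sum k^2|\Gamma_k|^2=1,\qquad\sum k(k-1)|\Gamma_k|^2=D/\pi .$$
Since $\sum_{k\ne0,1}\frac1{k(k-1)}=2$, Cauchy–Schwarz gives $|z_j-\Gamma_0-\Gamma_1\zeta_j|\le\sqrt{2D/\pi}$. As $|\Gamma_1|\le1$, the first claim follows from (13).

Rotate $P$ so that $\Gamma_1\ge0$. Then
$$\langle|\Gamma'-ie^{i\phi}|^2\rangle=2(1-\Gamma_1)\le2\sum_{k\ne1}k^2|\Gamma_k|^2\le4D/\pi .$$
Apply Cauchy–Schwarz on each arc, and translate $P$ to make $\mathbb Eh=0$. ∎

## 4. Estimates for cyclic polygons

In this section $P=P^\circ$. Call $P$ *obtuse* if some $\theta_j\ge\pi/2$, and *acute* otherwise.

**Lemma 6.** *If $P$ is obtuse, then $\delta>0$ and $\sigma_r^2,\sigma_s^2\le\frac25\delta$.*

**Proof.** Suppose $\theta_1\ge\pi/2$, and put $l=l_1$ and $l'=L-l$. The polygon lies in the disc having this side as a diameter. Hence $\sigma_r^2,\sigma_s^2\le l^2/4$.

The remaining sides are inscribed in an arc that is at most a semicircle. So $l\le l'\le\frac\pi2l$, and $l'\le\sqrt2\,l$ if $n=3$. Reflect $P$ in the long side and apply the polygonal isoperimetric inequality to the resulting $(2n-2)$-gon. This gives
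$$\delta\ge(l+l')^2-\frac{2c_n}{c_{2n-2}}\,l'^2 .$$
The coefficient $2c_n/c_{2n-2}$ is less than $2.6$ for $n=3$. It is less than $2.32$ for $n\ge4$; for $n\ge5$, bound it by $c_5/(2\pi)$. The resulting quadratics in $l'$ are concave, and checking the endpoints gives $\delta\ge\frac58l^2$. ∎

For acute $P$, put
$$y_j=\sin\theta_j,\qquad\bar y=\mathbb Ey\le\alpha,\qquad t_j=y_j/\bar y,\qquad J=\mathbb Et^3-1=\mathbb E\big[(t-1)^2(t+2)\big].$$
From $L=2\sum\sin\theta_j$, $F=\sum\sin\theta_j\cos\theta_j$ and $\mathbb E\theta=\alpha$, we get
$$\delta=(L-2n\sin\alpha)^2+4n^2\tan\alpha\;\mathbb Eg(\theta_j),\qquad g(\theta)=2\int_\alpha^\theta\cos s\,(\cos\alpha-\cos s)\,ds . \tag{14}$$
This is Zhang's Bonnesen-type inequality [Z] with its remainder retained.

**Lemma 7.** *If $P$ is acute, then*
$$\sigma_s^2\le\frac3{2\pi^2}\,\delta,\qquad J\le\Big(\frac\alpha{\bar y}\Big)^312A_n\delta,\qquad\frac\alpha{\bar y}\le\min\Big\{\frac\pi2,\ 1+\frac35\alpha^2(1+J)\Big\}.$$

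**Proof.** Put $y_*=\sin\alpha$. Substituting $y=\sin s$ in (14),
$$g(\theta_j)=\int_{y_*}^{y_j}\frac{2(y^2-y_*^2)}{\cos\alpha+\sqrt{1-y^2}}\,dy\ge\int_{y_*}^{y_j}(y^2-y_*^2)\,dy=\tfrac13(y_j-y_*)^2(y_j+2y_*).$$
Thus $\mathbb Eg\ge y_*\sigma_s^2/6$. The first claim follows because $\sin\alpha\tan\alpha\ge\alpha^2$. Also
$$3\,\mathbb Eg\ge\mathbb Ey^3-3y_*^2\bar y+2y_*^3\ge\mathbb Ey^3-\bar y^3=\bar y^3J,$$
which gives the second claim. For the third, average the inequalities $\arcsin y\le y+(\frac\pi2-1)y^3\le\frac\pi2y$. ∎

**Lemma 8.** *Let $n\ge25$ and let $P$ be acute.*

*(a) If $J\ge4$, then $\sigma_r^2\le\frac34(1+36\alpha^2)A_n\delta$.*

*(b) If $J\le4$, then $J\le(1+3\alpha^2)^3\,12A_n\delta$, and there is a number $V\ge0$ with*
$$\sqrt{12}\,\sigma_r\le\sqrt{12V}+16\alpha^2\sqrt J, \tag{15}$$
$$12V+\tfrac12V^2\le(1+50\alpha^2)J . \tag{16}$$

**Proof.** Throughout, $\alpha^2<0.0158$.

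(a) If $J\ge16$, Lemma 7 gives $12A_n\delta\ge16(2/\pi)^3>4$. If $4\le J\le16$, it gives
$$4\le(1+10.2\alpha^2)^3\,12A_n\delta\le(1+36\alpha^2)\,12A_n\delta .$$
In both cases use $\sigma_r^2\le\frac14$, which follows from (5).

(b) The first claim is contained in Lemma 7. Put $\vartheta_j=\alpha t_j=\pi l_j/L\le\pi/2$, and choose angles $\varphi_j$ with $\varphi_{j+1}-\varphi_j=2\vartheta_j$. Let $\nu$ be the uniform measure on these $n$ angles, and let $V=V(\nu)$.

*Proof of (15).* The function $H(y)=\arcsin(y)/y-1$ is increasing and convex as a function of $y^2$, with $H(0)=0$ and $H(1)=\frac\pi2-1$. Hence
$$|H(y)-H(\bar y)|\le\frac{H(1)}{1-\bar y^2}\,|y^2-\bar y^2|\le0.6\,|y^2-\bar y^2|\qquad(0\le y\le1).$$
With $e_j=y_j(H(y_j)-H(\bar y))$, we have $\theta_j-\vartheta_j=e_j-t_j\mathbb Ee$. By Cauchy–Schwarz and $t^2(t+1)^2/(t+2)\le t^3+t$,
$$\sum|\theta_j-\vartheta_j|\le1.2\,n\alpha^3\,\mathbb E\big[t\,|t^2-1|\big]\le1.2\pi\alpha^2\sqrt{J(J+2)} .$$
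The left side is half the total variation of the periodic sequence $\phi_j-\varphi_j$, so it bounds the oscillation of that sequence. After a rotation, $|\phi_j-\varphi_j|\le0.6\pi\alpha^2\sqrt{6J}$. Now (13) gives (15), because $0.6\pi\sqrt{72}<16$.

*Proof of (16).* Rotate so that $m=m(\nu)\ge0$. If $m=0$, then $V=0$, so assume $m>0$. Put $\rho=1/t_j$ on $[\varphi_j,\varphi_{j+1})$. Each arc has mass $1/n$, and $\langle\rho^{-2}\rangle=1+J$.

Let $m_\rho=\langle\rho e^{i\phi}\rangle$ and $\psi_j=\varphi_j+\vartheta_j$. Then
$$m_\rho=\mathbb E\Big[e^{i\psi}\frac{\sin\vartheta}\vartheta\Big],\qquad m=\mathbb E[e^{i\psi}\cos\vartheta],\qquad\mathbb E[e^{i\psi}\sin\vartheta]=0 .$$
The function $\ell(\theta)=1/\theta-\cot\theta$ satisfies
$$0\le\ell'(\theta)=\csc^2\theta-\theta^{-2}\le1-4/\pi^2<0.6\qquad(0<\theta\le\pi/2). \tag{17}$$
Consequently
$$|m_\rho-m|=\Big|\mathbb E\big[e^{i\psi}\sin\vartheta\,(\ell(\vartheta)-\ell(\alpha))\big]\Big|\le0.6\alpha^2\,\mathbb E\big[t|t-1|\big]\le0.6\alpha^2\sqrt J . \tag{18}$$
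The error bound for the trapezoid rule on each arc, together with $\mathbb Et^2\le1+J/2\le3$, gives
$$|\langle\rho\cos k\phi\rangle-\nu_k|\le\tfrac13k^2\alpha^2\,\mathbb Et^2\le k^2\alpha^2 . \tag{19}$$

Next we bound $m$. Put $X=|m_\rho|^2$ and $U=|e^{i\phi}-m_\rho|^2$. Then $\langle\rho U\rangle=1-X$, and Parseval's identity gives $\langle U^{2/3}\rangle\ge1+\frac49X$. By Hölder's inequality,
$$1+J\ge\frac{\langle U^{2/3}\rangle^3}{\langle\rho U\rangle^2}\ge\frac{(1+\frac49X)^3}{(1-X)^2}.$$
Since $J\le4$, this gives $X\le\min\{0.3J,\,0.43\}$. By (18), $m\le\min\{0.56\sqrt J,\,0.68\}$.

Take $W$ from Proposition 4. By (7), $p_1\le17.1m$ and $\sum_{k\ge2}k^2p_k\le20m^2$. Combining (6), (11), (18) and (19),
$$\begin{aligned}12V+\tfrac12m^4&\le J+2\Big(\langle\rho W\rangle-\int W\,d\nu\Big)\\&\le J+\alpha^2\big(42m\sqrt J+80m^2\big)\le(1+50\alpha^2)J .\end{aligned}$$
Finally, $V\le m^2$ by (5). ∎

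## 5. Proof of Theorem 2

We first show that every acute cyclic polygon satisfies
$$\sigma_r^2\le(A_n+0.78)\,\delta. \tag{20}$$
For $n\le24$, inequality (2), Lemma 7 and (17) give
$$\sigma_r^2\le\Big(\frac1{54}+\frac3{16\pi^2}\big(\alpha^{-2}+0.6\big)\Big)\delta\le(3A_n+0.03)\,\delta .$$
Here $2A_n<0.74$, so (20) holds. For $n\ge25$ we have
$$\big(\sqrt{1+50\alpha^2}+16\alpha^2\big)^2(1+3\alpha^2)^3\le(1+97\alpha^2)(1+9.5\alpha^2)\le1+122\alpha^2 .$$
So both cases of Lemma 8 give $\sigma_r^2\le(1+122\alpha^2)A_n\delta$. Since $122\alpha^2A_n=122/(16\pi^2)<0.78$, (20) follows.

Now let $P$ be arbitrary. By (20) and Lemmas 6 and 7,
$$\sigma_r^2(P^\circ)\le K_r\,\delta(P^\circ),\qquad\sigma_s^2\le K_s\,\delta(P^\circ),$$
where $(K_r,K_s)$ is either $(A_n+0.78,\,0.152)$ or $(0.4,\,0.4)$. In both cases $K_sc_n\ge1$, so (12) gives $D+\sigma_s^2\le K_s\delta(P)$. By Lemma 5, Cauchy–Schwarz and (12),
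$$\sigma_r^2(P)\le\Big(K_r+\frac2{\pi c_n}\Big)\big(\delta(P^\circ)+c_nD\big)\le(K_r+0.051)\,\delta(P).$$
Since $K_r+K_s+0.051<A_n+1$, the theorem follows. ∎

## 6. Proof of Theorem 1

All implied constants in this section are absolute, and $n\ge125$ is sufficiently large. Suppose that
$$\frac{n^2}{125}D+\lambda\sigma_s^2+\sigma_r^2(P)\ge C_n(\lambda)\,\delta(P). \tag{21}$$
We show that $P$ is convex and regular. Write $\sigma_\circ=\sigma_r(P^\circ)$ and $\delta_\circ=\delta(P^\circ)$. Note that
$$C_n(\lambda)c_n-\frac{n^2}{125}\ge\beta n^2,\qquad\text{where }\beta=\frac1{4\pi^3}-\frac1{125}>0 . \tag{22}$$

### Step 1: localization

For any $M>0$, Lemma 5 gives
$$\sigma_r^2(P)\le\Big(1+\frac M{n^2}\Big)\sigma_\circ^2+\frac2\pi\Big(1+\frac{n^2}M\Big)D .$$
Take $M=1/\beta$. By (12), (21) and (22), $(1+M/n^2)\sigma_\circ^2+\sigma_s^2\ge A_n\delta_\circ$. Since $\sigma_s^2\le\frac25\delta_\circ$ by Lemmas 6 and 7,
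$$\sigma_\circ^2\ge(1-O(\alpha^2))A_n\delta_\circ .$$
By Lemmas 6 and 8(a), $P^\circ$ is therefore acute and $J<4$.

The first claim of Lemma 8(b) and (15) now give $12V\ge(1-O(\alpha^2))J$. In particular $V\ge J/24$, while (16) gives $V^2=O(\alpha^2J)$. Thus
$$J=O(\alpha^2).$$
It follows that $\|t-1\|=O(\alpha)$, and $\|t-1\|_\infty\le\sqrt n\,\|t-1\|=O(\sqrt\alpha)$.

Put $\theta_j=\alpha(1+u_j)$, so that $\mathbb Eu=0$. Since $\arcsin$ is $2$-Lipschitz on $[0,\frac12]$, the standard deviation of $\theta$ is at most twice that of $y$. Hence
$$\varepsilon:=\|u\|=O(\alpha),\qquad\|u\|_\infty=O(\sqrt\alpha).$$

### Step 2: coordinates

Put $\nabla f_j=(f_{j+1}-f_j)/(2\alpha)$. If $\mathbb Ef=0$, then $\|f\|_\infty\le\pi\|\nabla f\|$.

Write $\phi_j=s_j+w_j$, where $s_j=s_0+2\alpha j$ and $\mathbb Ew=0$. Then $\nabla w=u$. Rotating $P^\circ$ changes $s_0$ and leaves $w$ fixed, so we may assume
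$$w=-2a\sin s+q,\qquad a\ge0,\qquad\mathbb Eq=\mathbb E[qe^{is}]=0 .$$
With $s'=s+\alpha$, $a'=a\sin\alpha/\alpha$ and $\xi=\nabla q$, we have
$$u=-2a'\cos s'+\xi,\qquad\mathbb E\xi=\mathbb E[\xi e^{is'}]=0,\qquad\varepsilon^2=2a'^2+\|\xi\|^2 .$$
Set
$$N=a^4+\|\xi\|^2 .$$
We shall use the bounds
$$a,\ \|w\|_\infty,\ \sqrt N=O(\varepsilon),\qquad\varepsilon^2,\ \|q\|_\infty=O(\sqrt N),\qquad\|\xi\|_\infty=O(\sqrt\alpha),$$
and the identity $\mathbb Ee^{iks}=0$ for $0<|k|<n$.

### Step 3: the radii of $P^\circ$

Let $m_k=\mathbb Ee^{ik\phi}$, $m=m_1$ and $\chi=i\,\mathbb E[qe^{2is}]=O(\sqrt N)$. Here $m$ may be complex. Expanding $e^{ik\phi}=e^{iks}e^{-2ika\sin s}e^{ikq}$ gives
$$m=a-\tfrac12a^3-a\chi+O(N),\qquad m_2=2a^2+2\chi+O(\varepsilon\sqrt N),$$
as well as $m_3=O(\sqrt N)$ and $m_4=O(\varepsilon)$. Hence, up to errors $O(\varepsilon N)$,
$$|m|^2=a^2-a^4-2a^2\operatorname{Re}\chi,\qquad|m|^4=a^4,\qquad\operatorname{Re}(\bar m^2m_2)=2a^4+2a^2\operatorname{Re}\chi .$$

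Let $r_j^\circ=|\zeta_j-m|$. Use the Fourier series of Section 2 with parameter $|m|$. Its coefficients satisfy $d_2=|m|^2/8+O(|m|^4)$ and $d_k\le|m|^k$ for $k\ge1$. Therefore
$$\mathbb Er^\circ=1-\tfrac34|m|^2+\tfrac9{64}|m|^4-\tfrac14\operatorname{Re}(\bar m^2m_2)+O(\varepsilon N).$$
Since $\mathbb E(r^\circ)^2=1-|m|^2$, we obtain
$$\begin{aligned}\sigma_\circ^2&=\tfrac12|m|^2-\tfrac{27}{32}|m|^4+\tfrac12\operatorname{Re}(\bar m^2m_2)+O(\varepsilon N)\\&=\tfrac12a^2-\tfrac{11}{32}a^4+O(\varepsilon N).\end{aligned} \tag{23}$$

### Step 4: the deficit and the sides of $P^\circ$

By Step 2,
$$\mathbb Eu^3=6a'^2\,\mathbb E[\xi\cos2s']+O(\sqrt\alpha\,N)=O(N),\qquad\mathbb Eu^4=O(N).$$
The function $g$ in (14) satisfies $g(\alpha)=g'(\alpha)=0$, $g''(\alpha)=\sin2\alpha$ and $g'''(\alpha)=2+O(\alpha^2)$. Also $g''''=O(\alpha)$ on $[0,2\alpha]$. So (14) gives
$$\begin{aligned}\frac{\delta_\circ}{16n^2\sin^4\alpha}&\ge\frac{\alpha^2}{4\sin^2\alpha}\Big(\mathbb Eu^2+\tfrac13\mathbb Eu^3-O(\alpha^2N)\Big)\\
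&\ge\tfrac12a^2+\tfrac14\|\xi\|^2-\tfrac1{2\sqrt2}a^2\|\xi\|-O(\sqrt\alpha\,N)\\
&\ge\tfrac12a^2+\tfrac18\|\xi\|^2-\tfrac14a^4-O(\sqrt\alpha\,N).\end{aligned} \tag{24}$$
The coefficient of $a^2$ is exact, because $a'=a\sin\alpha/\alpha$.

Similarly,
$$(l_j-2\sin\alpha)^2=4\alpha^2\cos^2\alpha\;u_j^2-4\alpha^3\sin\alpha\cos\alpha\;u_j^3+O(\alpha^4u_j^4).$$
Averaging gives
$$\sigma_s^2\le2a^2\sin^22\alpha+O(\alpha^2N). \tag{25}$$
Multiply (24) by $1+4\lambda\sin^22\alpha$, and subtract (23) and $\lambda$ times (25). The terms in $a^2$ cancel exactly, leaving
$$C_n(\lambda)\delta_\circ-\lambda\sigma_s^2-\sigma_\circ^2\ge\tfrac18\|\xi\|^2+\tfrac3{32}a^4-O(\sqrt\alpha\,N). \tag{26}$$

### Step 5: from $P^\circ$ to $P$

Take $h$ from Lemma 5. Since $\theta_j\le2\alpha$, both $\|\nabla h\|$ and $\|h\|_\infty$ are $O(\sqrt D)$. The radii $r_j=|\zeta_j-m+h_j|$ of $P$ satisfy $|r_j-r_j^\circ|\le|h_j|$. Moreover,
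$$r_j-r_j^\circ=\operatorname{Re}(e^{-is_j}h_j)+O(\varepsilon\sqrt D+D),\qquad r_j^\circ-\mathbb Er^\circ=-a\cos s_j+O(\varepsilon^2).$$
Expanding the variance and using $\mathbb Eh=0$,
$$\sigma_r^2(P)=\sigma_\circ^2-a\operatorname{Re}\mathbb E[e^{-2is}h]+O(\varepsilon^2\sqrt D+D). \tag{27}$$

To bound the middle term, we use that $P$ and $P^\circ$ have the same side lengths. We have
$$|\nabla\zeta+\nabla h|=|\nabla\zeta|,\qquad\nabla\zeta=i\,\frac{\sin\theta}\alpha\,e^{i(\phi+\theta)},\qquad\frac{\sin\theta}\alpha\ge\frac12 .$$
Hence $\operatorname{Im}(e^{-i(\phi+\theta)}\nabla h)=O(|\nabla h|^2)$ at each index. Since $\phi_j+\theta_j=s'_j+\frac12(w_j+w_{j+1})=s_j'+O(\varepsilon)$, it follows that
$$\mathbb E\big|\operatorname{Im}(e^{-is'}\nabla h)\big|=O(\varepsilon\sqrt D+D).$$
On the other hand, $\mathbb E\nabla h=0$ and summation by parts give
$$\mathbb E\big[2\cos s'\,\operatorname{Im}(e^{-is'}\nabla h)\big]=\operatorname{Im}\mathbb E[e^{-2is'}\nabla h]=\frac{\sin2\alpha}\alpha\operatorname{Re}\mathbb E[e^{-2is}h].$$
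So $\operatorname{Re}\mathbb E[e^{-2is}h]=O(\varepsilon\sqrt D+D)$, and (27) becomes
$$\sigma_r^2(P)=\sigma_\circ^2+O(\sqrt{ND}+D)=\sigma_\circ^2+O(N/n+nD). \tag{28}$$

### Conclusion

By (12), (21), (22), (26) and (28),
$$0\ge\Big(\tfrac3{32}-O(n^{-1/2})\Big)N+\big(\beta n^2-O(n)\big)D .$$
Both coefficients are positive once $n$ exceeds an absolute constant $n_0$. Hence $N=D=0$. Then $u=0$ and $h=0$, so $P$ is a convex regular $n$-gon. For such a polygon both sides of (4) vanish. Optimality was shown in Section 1. ∎

**Remark.** The number $125$ in (4) cannot be replaced by $124$. A non-regular equilateral polygon has $\delta=c_nD>0$, and $c_nC_n(\lambda)/n^2\to1/(4\pi^3)<1/124$.

## References

[B] B. Bogosel, *A sharp polygonal Finsler–Hadwiger inequality*, arXiv:2611.32244 (2026).

[FRS] J. C. Fisher, D. Ruoff and J. Shilleto, *Perpendicular polygons*, Amer. Math. Monthly 92 (1985), 23–37.

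[I] E. Indrei, *A sharp lower bound on the polygonal isoperimetric deficit*, Proc. Amer. Math. Soc. 144 (2016), 3115–3122.

[IN] E. Indrei and L. Nurbekyan, *On the stability of the polygonal isoperimetric inequality*, Adv. Math. 276 (2015), 62–86; arXiv:1402.4460.

[KSS] H. Kouřimská, L. Skuppin and B. Springborn, *A variational principle for cyclic polygons with prescribed edge lengths*, in Advances in Discrete Differential Geometry, Springer, 2016, 177–195.

[Z] X.-M. Zhang, *Schur-convex functions and isoperimetric inequalities*, Proc. Amer. Math. Soc. 126 (1998), 461–470.
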